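\documentclass[11pt,titlepage]{article}
\usepackage{amsmath,amssymb}

\title{\huge Square-Root Multiclass Sample Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\medskip
\noindent{\scshape Proof:}}{\hfill $\Box$\medskip\par}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\maketitle

\begin{abstract}
We show that the worst-case size of a multiclass sample compression scheme
grows as the square root of the logarithm of the number of labels, as long as
the class is not extremely large.

Let $\C\subseteq\{1,\dots,k\}^n$ be a class of DS dimension $D$. We prove that
$\C$ has a sample compression scheme of size
$$O\left(D\sqrt{\log k}+D\log\log|\C|\right).$$
For $D=1$ the second term can be replaced by $\log^*|\C|$. The same bounds hold
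with the Natarajan dimension, at the cost of a factor $\sqrt{\log\log k}$ in the
first term. They match a recent lower bound of Pabbaraju, and answer his
question on the role of the number of labels for classes with at most
$2^{2^{\sqrt{\log k}}}$ members. For classes of unrestricted size the question
remains open. We also prove the bound $O(\sqrt{D\log|\C|})$ for every finite
class, whatever the number of labels. A product construction shows that this
order is optimal.
\end{abstract}

\section{Introduction}
We write $[n]=\{1,\dots,n\}$. The base of $\log$ is $2$, and $\log^*$ is the
iterated logarithm. All constants hidden in $O$ and $\Omega$ are absolute.
A finite concept class with $k\ge2$ labels is a code $\C\subseteq[k]^n$, whose
codewords are regarded as functions on $[n]$. Its projection to $A\subseteq[n]$
is $\C|_A$. An \emph{example} is a pair $(x,y)\in[n]\times[k]$. A function $f$
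\emph{agrees} with a set $S$ of examples if $f(x)=y$ for all $(x,y)\in S$.
A \emph{sample} of $\C$ is a nonempty set of examples with which some codeword
agrees.

A \emph{$(p,b)$-scheme} for $\C$ is a map
$$\rho\colon([n]\times[k])^p\times\{0,1\}^b\to[k]^n$$
such that for every sample $S$ there are $T\in S^p$ and $\sigma\in\{0,1\}^b$ for
which $\rho(T,\sigma)$ agrees with $S$. Thus $S$ is compressed to a message of
$p$ of its examples and $b$ bits. The \emph{size} of the scheme is $p+b$, and
$\comp(\C)$ is the smallest size of a scheme for $\C$. The notion is due to
Littlestone and Warmuth~\cite{LW}. As in~\cite{BCDMY}, the retained examples
form a sequence. If they must be handed over as a set, then $O(p\log p)$
further bits restore the sequence.

For $k=2$ the relevant parameter is the VC-dimension $d$. Floyd and
Warmuth~\cite{FW} gave schemes of size $O(\log|\C|)$ by halving, an argument
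that works for every $k$. Moran, Shpilka, Wigderson and
Yehudayoff~\cite{MSWY} needed only $2^{O(d)}\log\log|\C|$ examples, and Moran
and Yehudayoff~\cite{MY} obtained size $2^{O(d)}$. A polynomial bound has just
been found.
\begin{thm}\label{thm:cai}
[{\rm Cai, Gupta, Jiang, Liaw, Mehta, Moran, Velegkas, Wang and
Warmuth~\cite{Cai}}]\enskip
A binary class of VC-dimension $d\ge2$ has a sample compression scheme of size
$O(d^2\log^2d)$.
\end{thm}
For larger alphabets the VC-dimension is replaced by the Natarajan dimension
$d$ or by the DS dimension $D\ge d$; both are defined in
Section~\ref{sec:dim}. The method of~\cite{MY} gives $\comp(\C)\le k^{O(d)}$.
Theorem~\ref{thm:cai} and the reduction of Attias, Hanneke and
Ramaswami~\cite{AHR} improve this to a polynomial in $d\log k$ of degree at
least two. Pabbaraju~\cite{P24} showed that bounded dimension alone does not
give bounded compression, and asked how the size depends on $k$. He recently
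proved a lower bound.
\begin{thm}\label{thm:pab}[{\rm Pabbaraju~\cite{P26b}}]\enskip
For infinitely many $k$ there is a class with $k$ labels and Natarajan
dimension $1$ for which every sample compression scheme has size
$\Omega(\sqrt{\log k})$.
\end{thm}
Even for codes of dimension one with at most $k$ codewords, the upper bounds
above give nothing better than $O(\log k)$. We prove that the square root is
the truth, for these and for much larger codes.
\begin{thm}\label{thm:main}
Let $\C\subseteq[k]^n$ have at least four codewords, Natarajan dimension $d$ and
DS dimension $D$. Then
\begin{equation}\label{eq:labels}
\comp(\C)=O\left(\sqrt{Dd\log k}+d\log\log|\C|\right).
\end{equation}
If $d=1$, then $\log\log|\C|$ can be replaced by $\log^*|\C|$. Moreover,
\begin{equation}\label{eq:size}
\comp(\C)=O\left(\sqrt{D\log|\C|}\right).
\end{equation}

Conversely, for infinitely many $k$ and every integer
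$1\le d\le2^{\sqrt{\log k}}$ there is a code $\C$ over $[k]$ with at most $k^d$
codewords, whose two dimensions are both equal to $d$, and for which
\begin{equation}\label{eq:lower}
\comp(\C)=\Omega\left(d\sqrt{\log k}\right).
\end{equation}
\end{thm}
So (\ref{eq:size}) is sharp up to a constant factor. To interpret
(\ref{eq:labels}), fix the dimension, let $k$ run through the values in
(\ref{eq:lower}), and consider the codes with
\begin{equation}\label{eq:range}
|\C|\le2^{2^{\sqrt{\log k}}}.
\end{equation}
For large $k$ this includes all codes whose length is polynomial or
quasipolynomial in $k$. Among these codes the worst case for DS dimension $D$ is
$$\Theta\left(D\sqrt{\log k}\right).$$
By Proposition~\ref{prop:dims} below, the worst case for Natarajan dimension $d$
lies between $\Omega(d\sqrt{\log k})$ and $O(d\sqrt{\log k\log\log k})$. In
dimension one, which is the setting of Theorem~\ref{thm:pab}, the right hand
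side of (\ref{eq:range}) may be replaced by a tower of twos of height
$\lfloor\sqrt{\log k}\rfloor$. We have not been able to remove the restriction
on $|\C|$ altogether, so the question is not settled here for infinite classes.

The main new step is Proposition~\ref{prop:root}. It says that the $b$ bits of
any scheme can be traded for $O(D+\sqrt{Db})$ examples. The reason is that the
obstacle to the majority vote of~\cite{MY}, a large dual shattered set, allows
each example to carry many bits.

\section{Two dimensions of a code}\label{sec:dim}
The \emph{Natarajan dimension}~\cite{Na} of $\C$ is the largest size of a set
$A\subseteq[n]$ such that $\C|_A$ contains a product
$\prod_{x\in A}\{a_x,b_x\}$ with $a_x\ne b_x$ for all $x\in A$.

Two vectors are \emph{$x$-neighbors} if they differ in coordinate $x$ and
nowhere else. A nonempty code $\W\subseteq[k]^A$ is a \emph{pseudo-cube} if
each of its vectors has an $x$-neighbor in $\W$ for every $x\in A$. The
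\emph{DS dimension} of $\C$, introduced by Daniely and
Shalev-Shwartz~\cite{DS}, is the largest size of a set $A$ such that $\C|_A$
contains a pseudo-cube.

Neither dimension increases on passing to a subcode or a projection, and for
$k=2$ both are the VC-dimension. In each coordinate of a pseudo-cube at least
two symbols occur. Fixing one of them and deleting the coordinate leaves a
pseudo-cube. Hence a pseudo-cube of length $m$ has at least $2^m$ vectors, and
\begin{equation}\label{eq:easy}
d\le D\le\log|\C|.
\end{equation}
Our counting tool is the multivalued form of Sauer's lemma.
\begin{thm}\label{thm:sauer}
[{\rm Natarajan~\cite{Na}, Haussler and Long~\cite{HL}}]\enskip
If $\W\subseteq[k]^m$ has Natarajan dimension at most $d$, then
$$|\W|\le\sum_{i=0}^d\binom mi\binom k2^i.$$
In particular $|\W|\le(k^2m)^d$ for $m\ge1$, and $|\W|\le(ek^2m/d)^d$ for
$m\ge d\ge1$.
\end{thm}
We recall the argument, in the branching form used by F\"uredi and
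Sali~\cite{FS}. Let $\W'$ be the projection to the first $m-1$ coordinates, and
let $\W_{a,b}$ consist of the vectors of $\W'$ that extend by both $a$ and $b$.
Then $|\W|\le|\W'|+\sum_{a<b}|\W_{a,b}|$. Each nonempty $\W_{a,b}$ has dimension
at most $d-1$, and induction applies.

It is known that $D=O(d\log k)$, see~\cite{DS}. Substituting this into
(\ref{eq:labels}) would lose the square root, so we need a finer comparison.
\begin{prop}\label{prop:dims}
If a code over $[k]$ has Natarajan dimension $d\ge1$ and DS dimension $D$, then
$D\le10d+4d\ln\log k$.
\end{prop}
\begin{proof}
Let $\W$ be a pseudo-cube of length $m\ge10d$ and Natarajan dimension at most
$d$. Let $\ell$ be the largest number of symbols that occur in one of its
coordinates. After renaming the symbols in each coordinate,
Theorem~\ref{thm:sauer} gives
$$|\W|\le\ell^{2d}(em/d)^d\le\ell^{2d}2^{m/2}\le\ell^{2d}|\W|^{1/2},$$
where we used $et\le2^{t/2}$ for $t\ge10$. Thus $|\W|\le\ell^{4d}\le k^{4d}$.
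Fix the rarest symbol in a coordinate with $\ell$ symbols. This leaves a
pseudo-cube of length $m-1$ with at most $|\W|/\ell\le|\W|^{1-1/(4d)}$ vectors.

We may assume $D>10d$. Start with a pseudo-cube of length $D$ in a projection of
the code, and repeat this step until the length is $10d$. The last pseudo-cube
has at least $2^{10d}$ vectors, so
$$10d\le e^{-(D-10d)/(4d)}\cdot4d\log k.$$
The claim follows.
\end{proof}

The DS dimension enters our proof only through the existence of a weak learner.
The next statement follows from the one-inclusion method~\cite{HLW,DS} and the
density bound of Pabbaraju~\cite{P26a}, which rests on work of Hanneke, Meng,
Moran and Shaeiri~\cite{HMMS}. We include their short argument in the form we
need.
\begin{prop}\label{prop:learn}
Let $\C\subseteq[k]^n$ have DS dimension $D\ge1$, and put $r=8D$. One can assign
a function $g_T\in[k]^n$ to every sequence $T$ of $r$ examples so that the
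following holds. For every sample $S$ and every probability distribution $\nu$
on $S$ there is $T\in S^r$ with
$$\nu\{(x,y)\in S\colon g_T(x)\ne y\}\le1/4.$$
\end{prop}
\begin{proof}
Let $A\subseteq[n]$ and $\emptyset\ne\W\subseteq\C|_A$. We claim that the real
functions on $\W$ are spanned by those depending on at most $D$ coordinates.
Otherwise some nonzero $\alpha\colon\W\to\mathbb R$ is orthogonal to all of
these. Choose a minimal $B\subseteq A$ on which the marginal $\alpha_B$,
obtained by summing over the other coordinates, is nonzero. Then $|B|>D$. The
marginal on $B\setminus\{x\}$ vanishes for every $x\in B$, so the support of
$\alpha_B$ is a pseudo-cube in $\C|_B$. This contradiction proves the claim.

Choose a basis of such functions, and for each of them a set of at most $D$
coordinates that determines it. Let $\W_{-x}$ be the projection of $\W$ to
$A\setminus\{x\}$. At most $|\W_{-x}|$ basis functions have a set that avoids
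$x$. Hence
$$\sum_{x\in A}\left(|\W|-|\W_{-x}|\right)\le D|\W|.$$
At most $2(|\W|-|\W_{-x}|)$ vectors have an $x$-neighbor in $\W$. So some vector
of $\W$ has neighbors in at most $2D$ directions. By removing such vectors one
at a time, fix for each $A$ an order of $\C|_A$ in which every vector has later
neighbors in at most $2D$ directions.

Now define $g_T(x)$. If no codeword agrees with $T$, the value is arbitrary.
If $x$ occurs in $T$, use its label. Otherwise let $A$ consist of $x$ and the
coordinates of $T$, and use the value at $x$ of the last vector of $\C|_A$ that
agrees with $T$. In any sequence of $r+1$ examples from $S$, at most $2D$ terms
are predicted wrongly from the other $r$. By symmetry, the expected error of
$g_T$ for $T\sim\nu^r$ is at most $2D/(r+1)<1/4$.
\end{proof}

\section{Proofs}
The upper bounds in Theorem~\ref{thm:main} come from two independent steps. The
first replaces bits by examples. The second supplies a scheme with few examples
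and about $d\log k$ bits. The lower bound is proved in
Section~\ref{sec:lower}.

\paragraph{Trading bits for examples.}\enskip
We use the approximation theorem of Vapnik and Chervonenkis~\cite{VC} in the
following form. There is an absolute integer constant $C_0$ such that, for every
set system of VC-dimension at most $h\ge1$ on a finite probability space, there
is a sequence of $C_0h$ points in which the frequency of each set differs from
its probability by at most $1/5$.
\begin{prop}\label{prop:root}
Suppose that $\C$ has DS dimension $D\ge1$ and has a $(p,b)$-scheme. Then it has
a $(p',1)$-scheme with
$$p'=p+O\left(D+\sqrt{Db}\right).$$
\end{prop}
\begin{proof}
Let $\rho$ be the given scheme, and take $r$ and the functions $g_T$ from
Proposition~\ref{prop:learn}. We may assume $b\ge1$. Put
$h=\lceil\sqrt{b/r}\,\rceil$.

Let $S$ be a sample. To each $z=(x,y)\in S$ assign the set
$$E_z=\{T\in S^r\colon g_T(x)\ne y\}.$$
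These sets form a set system $\mathcal E$ on the finite ground set $S^r$. The
single bit of the new message tells which of the following cases occurs.

\emph{Case 1: the VC-dimension of $\mathcal E$ is less than $h$.}
Here we follow Moran and Yehudayoff~\cite{MY}. By Proposition~\ref{prop:learn}
and the minimax theorem, there is a distribution on $S^r$ under which every
$E_z$ has probability at most $1/4$. By the approximation theorem there are
$T_1,\dots,T_{C_0h}\in S^r$ such that every $E_z$ contains at most a fraction
$1/4+1/5<1/2$ of them. Send these sequences. The decoder takes the most frequent
value of $g_{T_1},\dots,g_{T_{C_0h}}$ in each coordinate. This function agrees
with $S$.

\emph{Case 2: $\mathcal E$ shatters some $T_1,\dots,T_h\in S^r$.}
For an example $z=(x,y)$ let $\omega(z)\in\{0,1\}^h$ be the word whose $j$th bit
is $1$ exactly if $g_{T_j}(x)\ne y$. Shattering means that
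$$\{\omega(z)\colon z\in S\}=\{0,1\}^h.$$
Note that $\omega(z)$ is determined by $z$ and $T_1,\dots,T_h$, without any
further knowledge of $S$.

Choose $T\in S^p$ and $\sigma\in\{0,1\}^b$ such that $\rho(T,\sigma)$ agrees
with $S$. Pad $\sigma$ with zeros and cut it into $q=\lceil b/h\rceil$ words of
length $h$. For each $i\le q$ choose $z_i\in S$ such that $\omega(z_i)$ is the
$i$th word. Send
$$T_1,\dots,T_h,\quad z_1,\dots,z_q,\quad T.$$
The decoder computes $\omega(z_1),\dots,\omega(z_q)$, recovers $\sigma$, and
returns $\rho(T,\sigma)$.

The two cases use $C_0hr$ and $hr+q+p$ examples respectively. These numbers do
not depend on $S$, and the shorter message is padded with arbitrary examples
from $S$. Finally, $hr\le r+\sqrt{rb}$ and $q\le1+\sqrt{rb}$.
\end{proof}
Naming a codeword is a $(0,\lceil\log|\C|\rceil)$-scheme. So
Proposition~\ref{prop:root} and (\ref{eq:easy}) prove (\ref{eq:size}).

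\paragraph{Shrinking the code.}\enskip
We show that one well-chosen example reduces the number of candidate codewords
from $N$ to roughly $N^{1-1/d}$. A repeated polynomial reduction of the class
also underlies~\cite{MSWY}. Ours comes from a spanning tree on the codewords
that is crossed few times by each coordinate. The tree is built by the
reweighting method of Chazelle and Welzl~\cite{CW}. Put
$$F(N)=16k^2(1+\ln N)^2N^{1-1/d}+2^dk^2\log(k^2N).$$
\begin{prop}\label{prop:shrink}
Let $\V\subseteq[k]^n$ have $N\ge1$ codewords and Natarajan dimension at most
$d$, where $d\ge1$. There are nonempty subcodes $\V_x\subseteq\V$, $x\in[n]$,
with $|\V_x|\le F(N)$, such that every sample $S$ of $\V$ contains an example
$(x,y)$ for which $S$ is a sample of $\V_x$.
\end{prop}
\begin{proof}
We first derive two facts from Theorem~\ref{thm:sauer}. They are multivalued
forms of the packing argument of Dudley~\cite{Du} and of the duality argument
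of Assouad~\cite{As}.

\emph{Close pairs.} Let $\mu$ be a probability distribution on $[n]$. We claim
that among any $j\ge2$ codewords of $\V$, some two differ on a set of
$\mu$-measure at most
$$\varepsilon_j=11k^2(1+\ln N)j^{-1/d}.$$
Put $u=j^{1/d}$, and let $\varepsilon$ be the smallest of these measures. We
may assume $\varepsilon>0$. We may also assume $u\ge11k^2$, since otherwise
$\varepsilon_j>1$. Draw $m=\lceil2\ln j/\varepsilon\rceil$ coordinates
independently from $\mu$, and note that $d\le m\le4d\ln u/\varepsilon$. The
expected number of pairs that agree on all the drawn coordinates is at most
$\binom j2e^{-\varepsilon m}<1$. So some projection to at most $m$ coordinates
keeps the $j$ codewords distinct. Theorem~\ref{thm:sauer} gives
$$u\le\frac{ek^2m}{d}\le\frac{4ek^2\ln u}{\varepsilon},$$
and therefore $\varepsilon\le\varepsilon_j$.

\emph{Few columns.} The columns $(c(x))_{c\in\V}$, $x\in[n]$, form a code of
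length $N$. We claim that its Natarajan dimension is less than
$2^{d+1}\binom k2$. Otherwise, by the pigeonhole principle, there are symbols
$a\ne b$ and $2^{d+1}$ codewords of $\V$ on which the columns realize every
pattern of $a$'s and $b$'s. Index these codewords by $\{a,b\}^{d+1}$, and for
each $i\le d+1$ choose a column that reads off the $i$th entry of the index.
The projection of $\V$ to these $d+1$ coordinates contains $\{a,b\}^{d+1}$,
which is impossible. By Theorem~\ref{thm:sauer} the number $n_0$ of distinct
columns satisfies
$$\log n_0\le2^dk^2\log(k^2N).$$

\emph{The tree.} Keep one coordinate for each distinct column and give it weight
$1$. Initially all codewords of $\V$ are active. While there are $j\ge2$ active
codewords, choose two of them, $c$ and $c'$, that differ on at most an
$\varepsilon_j$ fraction of the total weight. Call $c'$ the \emph{parent} of
$c$, make $c$ inactive, and double the weight of each coordinate where the two
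differ. The codeword that stays active is the \emph{root}. For $x\in[n]$ let
$\V_x$ consist of the root and all codewords that differ from their parent at
$x$. This set depends only on the column of $x$.

The final weight of a kept coordinate $x$ is $2^{|\V_x|-1}$, while the final
total weight is at most $n_0\prod_{j=2}^N(1+\varepsilon_j)$. Also
$$\sum_{j=2}^Nj^{-1/d}\le N^{1-1/d}\sum_{j=2}^N\frac1j\le N^{1-1/d}\ln N.$$
Since $11\log e<16$, we obtain
$$|\V_x|\le1+\log n_0+(\log e)\sum_{j=2}^N\varepsilon_j\le F(N).$$

Let $S$ be a sample of $\V$. Among the codewords that agree with $S$, let $c$ be
the one that stays active longest. If $c$ is the root, then any example of $S$
will do. Otherwise the parent $c'$ of $c$ stays active longer, so it does not
agree with $S$. Thus $c'(x)\ne y=c(x)$ for some $(x,y)\in S$, and $c\in\V_x$.
\end{proof}
\begin{prop}\label{prop:few}
A code $\C\subseteq[k]^n$ with at least four codewords and Natarajan dimension
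$d$ has a $(p,b)$-scheme with
$$p=O(d\log\log|\C|),\qquad b=O(d\log(2dk)).$$
If $d=1$, then one can take $p=O(\log^*|\C|)$.
\end{prop}
\begin{proof}
Fix the subcodes $\V_x$ of Proposition~\ref{prop:shrink} for every nonempty
$\V\subseteq\C$. Given a sample $S$, start with $\V=\C$. Repeat the following
$p$ times: send an example $(x,y)\in S$ for which $S$ is a sample of $\V_x$, and
replace $\V$ by $\V_x$. The decoder can follow these replacements. Then send
the index, within the last $\V$, of a codeword that agrees with $S$. It remains
to choose $p$ so that the last $\V$ always has at most $(2dk)^{O(d)}$ codewords.
Note that $|\V|$ never increases.

Let $K$ be a sufficiently large absolute constant. Suppose that
$N\ge(2dk)^{Kd}$, and put $u=N^{1/d}\ge(2dk)^K\ge4^K$. Then
$$32k^2(1+\ln N)^2\le8u^{2/K}(1+\ln u)^2\le\sqrt u$$
and
$$2^dk^2\log(k^2N)\le2N^{2/K}\log N\le\tfrac12\sqrt N.$$
So each of the two terms of $F(N)$ is at most $N/(2\sqrt u)$, which gives
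$F(N)\le N^{1-1/(2d)}$. Until $|\V|$ falls below $(2dk)^{Kd}$, each round
therefore multiplies $\log|\V|$ by at most $1-1/(2d)$. Hence
$p=\lceil2d\ln\log|\C|\rceil$ rounds suffice.

If $d=1$, then $F(N)=O(k^2\log^2(kN))$, which is $O(\log^4N)$ for $N\ge2^k$.
After $O(\log^*|\C|)$ rounds we thus have $|\V|\le\max\{2^k,K'\}$ with an
absolute constant $K'$. One more round gives $|\V|=O(k^4)$.
\end{proof}

\paragraph{Proof of (\ref{eq:labels}).}\enskip
Apply Proposition~\ref{prop:root} to the scheme of Proposition~\ref{prop:few}.
This gives
$$\comp(\C)\le p+O\left(D+\sqrt{Dd\log k}+\sqrt{Dd\log(2d)}\right).$$
We have $\sqrt{Dd\log(2d)}\le D+d\log(2d)$. Proposition~\ref{prop:dims} implies
$D=O(d\log k)$, so $D=O(\sqrt{Dd\log k})$. By (\ref{eq:easy}) we have
$d\log(2d)=O(d\log\log|\C|)$, and for $d=1$ this term is a constant. The two
bounds on $p$ now give (\ref{eq:labels}) and its version for $d=1$.
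\hfill$\square$

\section{Partial codes and the lower bound}\label{sec:lower}
A \emph{partial code} is a set $\mathcal P\subseteq\{0,1,*\}^n$, see~\cite{AHHM}.
Its samples use only the labels $0$ and $1$. Its VC-dimension is the largest
size of a set $A$ with $\{0,1\}^A\subseteq\mathcal P|_A$.

Following Pabbaraju~\cite{P24}, give each word of $\mathcal P$ a private symbol
and write it in place of the stars of that word. Call the resulting code
$\widehat{\mathcal P}$. A pseudo-cube of length at least two in a projection of
$\widehat{\mathcal P}$ contains no private symbol. Indeed, a vector with a
private symbol in one coordinate has no neighbor in any other direction. So such
a pseudo-cube is a full binary cube. Consequently, if $\mathcal P$ has
VC-dimension at most $d$, where $d\ge1$, then $\widehat{\mathcal P}$ has DS
dimension at most $d$. In particular, (\ref{eq:size}) shows that such a partial
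code with $N\ge4$ words has a scheme of size $O(\sqrt{d\log N})$.

The hard partial codes come from graphs, by the construction of Alon, Hanneke,
Holzman and Moran~\cite{AHHM}. We use the following graphs.
\begin{thm}\label{thm:graph}[{\rm Pabbaraju~\cite{P26b}}]\enskip
For infinitely many $t$ there is a graph with $2^{\Theta(t^2)}$ vertices and
chromatic number $2^{\Omega(t^2)}$ whose edge set can be partitioned into
$2^{O(t)}$ complete bipartite graphs.
\end{thm}
For $d=1$ the next argument is essentially the proof of
Theorem~\ref{thm:pab}. The fractional chromatic number $\chi_f$ allows us to
take products.
\begin{prop}\label{prop:product}
Let $G$ be a graph on a vertex set $U$ whose edge set is partitioned into
$M\ge1$ nonempty complete bipartite graphs. For every $d\ge1$ there is a code
$\C$ with $|U|+2$ labels and at most $|U|^d$ codewords, whose Natarajan and DS
dimensions are both $d$, such that
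$$\comp(\C)\ge\frac{d\log\chi_f(G)}{\log(2dM)}.$$
\end{prop}
\begin{proof}
Let $A_i$ and $B_i$ be the sides of the $i$th bipartite graph. To $v\in U$
assign the word whose $i$th entry is $0$ if $v\in A_i$, is $1$ if $v\in B_i$,
and is $*$ otherwise. Let $\mathcal P$ be the set of these words. The patterns
$00$ and $11$ cannot both occur on a pair of coordinates, for then an edge would
lie in two of the bipartite graphs. So $\widehat{\mathcal P}$ has DS dimension
at most one. It has at least two codewords, because $G$ has an edge.

Let $\C$ be the product of $d$ copies of $\widehat{\mathcal P}$ on disjoint
blocks of $M$ coordinates. Its Natarajan dimension is at least $d$. A projection
of a pseudo-cube is a pseudo-cube, so a pseudo-cube in a projection of $\C$ uses
at most one coordinate from each block. Hence both dimensions are $d$.

For $\mathbf v\in U^d$ let $S_{\mathbf v}$ be the set of examples with label $0$
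or $1$ of the corresponding codeword. Adjacent vertices have opposite labels in
some coordinate. Therefore the tuples $\mathbf v$ for which a given function
agrees with $S_{\mathbf v}$ form a product $I_1\times\dots\times I_d$ of
independent sets of $G$. A $(p,b)$-scheme uses at most
$(2dM)^p2^b\le(2dM)^{p+b}$ messages for the sets $S_{\mathbf v}$. So $U^d$ is
covered by at most this many such products.

By linear programming duality, $U$ carries nonnegative weights with total
$\chi_f(G)$ such that each independent set has weight at most $1$. Under the
product weights, $U^d$ has weight $\chi_f(G)^d$ and each product of independent
sets has weight at most $1$. Thus $(2dM)^{p+b}\ge\chi_f(G)^d$.
\end{proof}
Take $G$ from Theorem~\ref{thm:graph} and put $k=|U|+2$, so that
$t=\Theta(\sqrt{\log k})$. Lov\'asz~\cite{Lo} proved that
$\chi(G)\le(1+\ln|U|)\chi_f(G)$, whence $\log\chi_f(G)=\Omega(t^2)$ for large
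$t$. For $d\le2^{\sqrt{\log k}}$ we have $\log(2dM)=O(t)$.
Proposition~\ref{prop:product} now gives (\ref{eq:lower}) and completes the
proof of Theorem~\ref{thm:main}. If messages of varying length are allowed, the
same count applies with $2dM+3$ in place of $2dM$.

\section{Open problems}
The most important question left is whether the term $d\log\log|\C|$ in
(\ref{eq:labels}) can be dropped. For fixed $d$ and codes of unrestricted size,
we know only that the worst case lies between $\sqrt{\log k}$ and the power of
$\log k$ that follows from Theorem~\ref{thm:cai}. By
Proposition~\ref{prop:root}, the lower bound would be tight for every fixed DS
dimension if there were always a scheme with $O_D(\sqrt{\log k})$ examples and
$O_D(\log k)$ bits. The first case to consider is dimension one, where only the
term $\log^*|\C|$ is in the way.

For the Natarajan dimension a factor $\sqrt{\log\log k}$ remains between our
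bounds, even under (\ref{eq:range}). It arises because each weak predictor in
Proposition~\ref{prop:root} is given its own $O(d\log\log k)$ examples. Can the
predictors share most of them?

Finally, our schemes use the order of the retained examples. Without it our
bounds lose a logarithmic factor, and we do not know whether this loss is
necessary.

\end{document}
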